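# The Chern ring of the moduli space of flat connections: all relations and the sharp Newstead bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamse and Weitsman proved that the ring generated by the Chern classes of the natural line bundles on the moduli space of flat $SO(2n+1)$-connections vanishes in degrees $\ge 2gn^2+\frac12(n-1)(n-2)$. We show that its top degree is exactly $(2g-1)n^2$, and that it is one-dimensional in that degree. We also determine its whole ideal of relations, and obtain a necessary and sufficient condition for any given product of Chern classes to vanish. The results hold for every compact simple group. The vanishing already holds in the Chow ring of the complex character variety, and for $SO(2n+1)$ it holds over $\mathbb Z[1/2]$.

## 1. Introduction

### Setting

Let $K$ be a compact connected Lie group with simple Lie algebra. Let $T$ be a maximal torus, of rank $r$, with Weyl group $W$ and positive roots $\Phi_+$. Fix $g\ge1$ and put
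$$\nu=|\Phi_+|,\qquad k=2g-1,\qquad N=k\nu,\qquad S=\mathbb C[\mathfrak t],\qquad \Delta=\prod_{\alpha\in\Phi_+}\alpha\in S .$$
Call $t\in T$ *generic* if its centraliser is $T$, and $t\notin[L,L]$ whenever $L$ is the centraliser of a nontrivial subtorus of $T$. For $SO(2n+1)$ the second condition says that no nonempty signed sum of distinct rotation angles of $t$ lies in $2\pi\mathbb Z$, so this is the definition in [GW2]. For generic $t$ set
$$\mu:K^{2g}\to K,\quad \mu(a,b)=\prod_{i=1}^g[a_i,b_i],\qquad V=\mu^{-1}(t),\qquad M=V/T .$$
The orbifold $M$ is the moduli space of flat connections on a once-punctured surface of genus $g$, with holonomy conjugate to $t$ around the puncture.

Each weight $\lambda$ of $T$ gives an orbifold line bundle $L_\lambda$ on $M$. The assignment $\lambda\mapsto c_1(L_\lambda)$ extends to a ring homomorphism
$$c:S\to H^*_T(V;\mathbb C)=H^*(M;\mathbb C).$$
We call its image the *Chern ring* and write $I_t$ for its kernel. Degrees in this ring are polynomial degrees, that is, half of cohomological degrees.

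### Previous results

For $SU(2)$, the vanishing of this ring in degree $2g$ is a form of Newstead's conjecture, proved by Thaddeus and by Kirwan, and geometrically by Weitsman. Earl and Kirwan [EK1] found the top degree of the Pontryagin ring for stable bundles of any rank and coprime degree.

For $SU(n)$, Gamse and Weitsman [GW1] proved vanishing in degrees $\ge n(n-1)g-n+2$. Moreira [Mo] improved this to the optimal bound $n(n-1)g-\binom n2+1$, and showed that the extremal pairings do not depend on the parabolic weights.

For $SO(2n+1)$, the best bound I know of is the main theorem of [GW2]: vanishing in degrees
$$\ge 2gn^2+\tfrac12(n-1)(n-2).\tag{1}$$

For general $K$, Teleman and Woodward [TW] proved the analogous vanishing for the Chern classes of the tangent bundle, which are different classes. Witten's formulas for intersection pairings [Wi] were proved by Jeffrey and Kirwan [JK] for $SU(n)$ and by Meinrenken [Me] in general.

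### Results

**Theorem A (sharp bound).** *For every $K$, every $g\geq 1$ and every generic $t$:*

1. *The Chern ring vanishes in degrees $>N=(2g-1)|\Phi_+|$.*
2. *In degree $N$ it is one-dimensional, spanned by $c(\Delta)^{2g-1}\neq0$.*
3. *For $p$ homogeneous of degree $N$, the number $\varepsilon(p)$ defined by $c(p)=\varepsilon(p)\,c(\Delta)^{2g-1}$ is independent of $t$.*

For $SO(2n+1)$ this replaces (1) by
$$(2g-1)n^2+1,$$
which is smaller by $\frac32n(n-1)$ and cannot be lowered. (The paper [GW2] uses $2\eta_i$ in place of the short roots $\eta_i$. This only rescales the classes.)

Theorem A follows from a description of all the relations. Identify $\mathfrak t$ with $\mathfrak t^*$ by an invariant inner product. Let $Q_1=\frac12|\xi|^2,Q_2,\dots,Q_r$ be real homogeneous generators of $S^W$, of degrees $2=d_1<d_2\le\dots\le d_r$. Define derivations of $S$ by
$$\theta_j\,p=\langle\nabla Q_j,\nabla p\rangle .$$
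Let $\tilde T$ be the maximal torus of the universal cover $\tilde K$. Let $P$ be its weight lattice, with characters $e_\lambda(\exp x)=e^{2\pi i\langle\lambda,x\rangle}$, and let $P_{\rm reg}=\{\lambda\in P:\Delta(\lambda)\ne0\}$. For $p\in S$ define a distribution on $\tilde T$ by
$$Z_p=\sum_{\lambda\in P_{\rm reg}}\frac{p(\lambda)}{\Delta(\lambda)^{k}}\,e_\lambda=p(D)Z_1,\qquad D=\frac1{2\pi i}\frac{\partial}{\partial x}.$$
Finally, define an ideal of $S$ by
$$\mathfrak a_t=\{p\in S:\ Z_p=0\text{ near every lift of }t\text{ to }\tilde T\}.$$

**Theorem B (all relations).** *$I_t$ is the largest ideal contained in $\mathfrak a_t$ that is stable under $\theta_1,\dots,\theta_r$. That is,*
$$c(p)=0\iff \theta_{j_1}\cdots\theta_{j_m}p\in\mathfrak a_t\ \text{ for all }m\ge0\text{ and all }j_1,\dots,j_m .$$
*Moreover, a product $\prod_{\alpha\in\Phi_+}c_1(L_\alpha)^{k_\alpha}$ of any degree vanishes if and only if*
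$$\sum_{\lambda\in P_{\rm reg}}e_\lambda\prod_{\alpha\in\Phi_+}\langle\alpha,\lambda\rangle^{k_\alpha-2g+1}$$
*vanishes near every lift of $t$.*

Near a generic point, $Z_1$ is a multiple of Witten's volume polynomial, for which there are explicit residue formulas [Sz, BBV]. The derivation $\theta_1$ is the Euler operator and the other $\theta_j$ raise degree. So Theorem B describes $I_t$ by finitely many explicit linear conditions.

Let $G=K_{\mathbb C}$, and let $V_{\mathbb C}=\mu^{-1}(t)\subset G^{2g}$. Let $e$ be the product of the primes that divide the order of the stabiliser in $T_{\mathbb C}$ of some point of $V_{\mathbb C}$.

**Theorem C (Chow groups).** *For $m>N$ we have $CH^m_{T_{\mathbb C}}(V_{\mathbb C})\otimes\mathbb Z[1/e]=0$, while $CH^N_{T_{\mathbb C}}(V_{\mathbb C})\otimes \mathbb Q\ne0$. In particular, any product of more than $N$ classes $c_1(L_\lambda)$ vanishes in $H_T^*(V;\mathbb Z[1/e])$. For $SO(2n+1)$ we have $e=2$, and inverting $2$ is necessary.*

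Section 6 extends the sharp bound to any number of punctures.

### What is new and what is borrowed

In type A, Theorem A is essentially contained in [Mo]. To my knowledge it is new in the other types, and Theorem B is new even for $SU(n)$ with $n\ge3$. For $SU(n)$, [EK2] gives relations for the whole cohomology ring, but these involve all the other generators. The stability of $I_t$ under the $\theta_j$ is analogous to the Virasoro actions of Lim and Moreira [LM].

Proposition 3 below is a version of the Witten–Meinrenken formula. I include a direct proof, based on Meinrenken's idea of attaching distributions to twisted equivariant cocycles.

The stratification in Section 5 adapts Mellit's construction for $GL_n$ [Mel], which uses Deodhar-type decompositions. Su's recent preprint [Su] treats general reductive groups. I have not compared it with Section 5, and I claim no priority for the stratification itself. Theorems A and B do not depend on it.

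## 2. Preliminaries

**Smoothness.** The stabiliser of a point of $V$ centralises $t$, so it lies in $T$. If it contained a nontrivial subtorus, with centraliser $L$, then all $a_i,b_i$ would lie in $L$, and so $t\in[L,L]$. Hence stabilisers are finite.

The image of $d\mu$ is the orthogonal complement of the Lie algebra of the stabiliser [Go]. So $t$ is a regular value, and $M$ is a compact oriented orbifold. In the same way, $V_{\mathbb C}$ is smooth of dimension $k\dim G$ and has finite stabilisers.

**Covers.** The space $V$ is finitely covered by the disjoint union of the corresponding spaces for $\tilde K$, taken over the lifts $\tilde t$ of $t$. These lifts are generic. Pullback along a finite cover is injective with complex coefficients, so
$$I_t=\bigcap_{\tilde t}I_{\tilde t}.\tag{2}$$

**Fourier series.** We say that a distribution on a torus is *generically equal* to a constant if it equals that constant outside finitely many proper closed subgroups.

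**Lemma 1.** *Let $\Gamma$ be a lattice and $\mathcal A$ a finite set of rational hyperplanes in $\Gamma_{\mathbb R}$. Let $F$ be a homogeneous rational function of degree $m\ge0$ with poles only along $\mathcal A$. Then*
$$\sum_{\lambda\in\Gamma\setminus\bigcup\mathcal A}F(\lambda)e_\lambda$$
*is generically equal to a constant. The constant is $0$ if $m>0$.*

*Proof.* We use induction on the rank of $\Gamma$. Rank zero is trivial.

Adding a hyperplane $H$ to $\mathcal A$ changes the series by a series of the same kind for $\Gamma\cap H$ and $F|_H$. By induction, the assertion for a given $F$ is therefore independent of $\mathcal A$.

By partial fractions we may assume that $F=\prod y_l^{n_l}$, where the $y_l$ form a basis of rational linear forms, $n_l\in\mathbb Z$, and $\sum n_l=m$. Take $\mathcal A$ to consist of the hyperplanes $y_l=0$ with $n_l<0$. Since $m\ge 0$, some $n_i$ is nonnegative. Choose $0\ne\gamma\in\Gamma$ with $y_l(\gamma)=0$ for all $l\ne i$.

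Along each line parallel to $\gamma$, the Fourier coefficients are polynomial of degree at most $n_i$. So $(e_\gamma-1)^{n_i+1}$ annihilates the series, which therefore vanishes outside $\ker e_\gamma$. ∎

Let $\mathrm{m}(X)$ be the Möbius function of the lattice of intersections $X$ of root hyperplanes. By inclusion–exclusion,
$$Z_{\Delta^k}=\sum_X \mathrm m(X)\sum_{\lambda\in P\cap X}e_\lambda .$$
Each term with $X\ne0$ is supported on a proper closed subgroup. The value $\mathrm m(0)$ is known [OT, Ch. 6], and we get
$$Z_{\Delta^k}=\sum_{\lambda\in P_{\rm reg}}e_\lambda=(-1)^r\prod_{j=1}^r(d_j-1)\ne0\quad\text{generically.}\tag{3}$$

## 3. The intersection formula

In this section $K$ is simply connected. We use the Cartan model, with differential $d_\xi=d-\iota_\xi$ for $\xi\in\mathfrak t$; see [BGV, Ch. 7]. We identify $c$ with the natural map $S=H_T^*(\mathrm{pt})\to H_T^*(V)$. Normalisation conventions only rescale each graded piece, so they do not affect $I_t$.

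### Equivariant forms

The transgression of $Q_j$ is a closed $K$-equivariant form $\chi_j$ on $K$, of degree $2d_j-1$; see [Me]. The underlying ordinary classes generate $H^*(K)$. The pullback of $\chi_j$ to $T$ is cohomologous to $\langle\nabla Q_j(\xi),dx\rangle$.

By Leray–Hirsch,
$$H_T^*(K^{2g})=S\otimes_{S^W}H_K^*(K^{2g})$$
is a free $S$-module, so it injects into $H_T^*(T^{2g})$. The map $\mu$ is constant on $T^{2g}$, and $\chi_j$ has odd degree. Hence there are $K$-equivariant forms $\varpi_j$ of degree $2d_j-2$ with
$$d_\xi\varpi_j=\mu^*\chi_j .$$

For $j=1$ we use the explicit forms of [AMM]. Thus $\chi_1$ is the sum of a bi-invariant 3-form and $\frac12\langle\vartheta^L+\vartheta^R,\xi\rangle$, where $\vartheta^L,\vartheta^R$ are the Maurer–Cartan forms. Up to sign, $\varpi_1$ is the quasi-Hamiltonian 2-form. Its restriction to $T^{2g}$ is the symplectic form $\pm\sum_i\langle da_i,db_i\rangle$.

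Let $\mathbb B\subset\mathfrak t^\perp$ and $\mathbb D\subset\mathfrak t$ be small balls about $0$. The map $(u,Y)\mapsto u\exp Y$ identifies $T\times\mathbb B$ with a neighbourhood $\mathcal U$ of $T$ in $K$, equivariantly for the normaliser $N(T)$. Choose the balls so small that $(t\exp\mathbb D)\times\mathbb B$ consists of regular values of $\mu$. Let $\pi:\mathcal U\to T$ be the projection, and put
$$O=\mu^{-1}(\mathcal U),\qquad\varphi=\pi\circ\mu:O\to T .$$

Since $\mathcal U$ retracts onto $T$, there are $N(T)$-equivariant forms $\sigma_j$ on $\mathcal U$ with
$$\chi_j=\pi^*\langle\nabla Q_j(\xi),dx\rangle+d_\xi\sigma_j .$$
Take $\sigma_1$ to be given by the radial homotopy operator. Along a path $s\mapsto u\exp(sY)$, both Maurer–Cartan forms take values in $\mathfrak t^\perp$. So $\sigma_1$ is an ordinary 2-form, with no term depending on $\xi$.

On $O$ define $\omega_j=\varpi_j-\mu^*\sigma_j$. Then
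$$d_\xi\omega_j=\langle\nabla Q_j(\xi),d\varphi\rangle ,$$
and $\omega_1$ is an ordinary 2-form. The restriction of $\omega_j$ to $V$ is closed. It defines a class $f_j\in H^{2d_j-2}(M)$.

**Lemma 2.** *The ring $H^*(M)$ is generated by $c(S)$, the image of $H_K^*(K^{2g})$, and $f_1,\dots,f_r$.*

*Proof.* We use [BTW, Theorem 3]. Let $X$ be a compact quasi-Hamiltonian $K$-space with moment map $\mu_X$, and suppose that the $\mu_X^*\chi_j$ are exact. The theorem says that $H_K^*(\mu_X^{-1}(1))$ is generated by the image of $H_K^*(X)$ and the restrictions of primitives of the $\mu_X^*\chi_j$.

Apply it to the fusion product of $K^{2g}$ with the conjugacy class of $t^{-1}$. Then
$$(X,\mu_X^{-1}(1))=K\times_T(K^{2g},V),$$
and the moment map on the slice $K^{2g}$ is $\mu\, t^{-1}$. Right translation by $t^{-1}$ is $T$-equivariantly homotopic to the identity, so the exactness hypothesis holds.

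We also have $H_T^{\rm odd}(K,\{u\})=H_T^{\rm odd}(K)$ for every $u\in T$. So the $j$-th extra generator has coboundary $\mu^*[\chi_j]$ in $H_T^*(K^{2g},V)$. The class of $\varpi_j|_V$ has the same coboundary, and it differs from $f_j$ by an element of $c(S)$. Hence the extra generators agree with the $f_j$ modulo the image of $H_T^*(K^{2g})$. ∎

### The formula

Introduce formal variables $\delta=(\delta_2,\dots,\delta_r)$ and put
$$Q=Q_1+\sum_{j\ge2}\delta_jQ_j,\qquad \omega_Q=\omega_1+\sum_{j\ge2}\delta_j\omega_j,\qquad f_Q=f_1+\sum_{j\ge2}\delta_jf_j .$$
Let $J=\det\operatorname{Hess}Q$, which is a unit in $S[[\delta]]$. The substitution $\zeta=\nabla Q(\xi)$ is the identity modulo $\delta$, so it is formally invertible. Let $\xi_\lambda$ be the solution of $\nabla Q(\xi_\lambda)=\lambda$.

Put $E=e^{2\pi i\omega_Q}$. Because $\omega_1$ is an ordinary 2-form, each $\delta$-coefficient of $E$ is polynomial in $\xi$. For a closed $K$-equivariant form $\beta$ on $K^{2g}$, set
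$$h_\beta=\int_{T^{2g}}\beta E\ \in S[[\delta]].$$
The form $\omega_1$ is symplectic on $T^{2g}$, so $h_1$ is a nonzero constant modulo $\delta$. Thus **$h_1$ is a unit in $S[[\delta]]$.**

**Proposition 3.** *There is a constant $C\ne0$ such that, for all $p\in S[[\delta]]$ and all such $\beta$,*
$$\int_M c(pJ)\,\beta\,e^{2\pi i\left(f_Q+c(\langle\nabla Q,y\rangle)\right)}=C\sum_{\lambda\in P_{\rm reg}}\frac{p\,h_\beta}{\Delta^{k}}(\xi_\lambda)\;e_\lambda(t\exp y).\tag{4}$$
*This is an identity of power series in $\delta$ whose coefficients are distributions in $y\in\mathbb D$.*

*Proof.* We construct one distribution on $T$ and compute it in two ways. By linearity we may assume $p\in S$.

*Step 1: the distribution.* Let $\gamma$ be a compactly supported equivariant form on $O$, depending formally on $\delta$. Expand it as $\gamma=\sum_a\gamma_a\zeta^a$, where $\zeta=\nabla Q(\xi)$ and the $\gamma_a$ do not depend on $\xi$. To each order in $\delta$ this sum is finite. Define a distribution $u[\gamma]$ on $T$ by
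$$\langle u[\gamma],\psi\rangle=\sum_a\int_O\gamma_a\;\varphi^*\big((-D)^a\psi\big).$$
The same formula makes sense over an open subset of $T$, provided $\varphi$ is proper on the support of $\gamma$ over that subset.

The map $u$ annihilates the image of $d_\xi-2\pi i\langle\zeta,d\varphi\rangle$. Indeed, the contraction term has no component of top degree, and the other two terms cancel by Stokes' theorem. Since $d_\xi E=2\pi i\langle\zeta,d\varphi\rangle E$, it follows that
$$u[E\,d_\xi\gamma']=0\tag{5}$$
for every $\gamma'$ satisfying the support condition.

Take a compactly supported equivariant Thom form on $\mathbb B$. Its integral is $1$, and its value at the origin is a nonzero multiple of $\Delta(\xi)$. By averaging, we may assume that it transforms under $N(T)$ by the sign character of $W$. Let $\tau$ be its pullback to $O$, and put
$$u=u[\tau p\beta E].$$

*Step 2: Fourier coefficients.* Since $(-D)^ae_{-\lambda}=\lambda^ae_{-\lambda}$,
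$$\langle u,e_{-\lambda}\rangle=\int_O(\tau p\beta E)(\xi_\lambda)\;\varphi^*e_{-\lambda}.$$
For fixed $\lambda$ we may compute with small real $\delta$ and then take Taylor series. The integrand is $d_{\xi_\lambda}$-closed, because $\nabla Q(\xi_\lambda)=\lambda$.

Suppose that a reflection fixes $\lambda$. Then it also fixes $\xi_\lambda$. A representative in $N(T)$ preserves the orientation of $O$, changes the sign of $\tau(\xi_\lambda)$, and preserves the other factors. So the integral is zero.

Suppose that $\lambda$ is regular. The vector field generated by $\xi_\lambda$ then vanishes exactly on $T^{2g}$, where $\varphi=1$. Up to nonzero constants, the normal Euler class is $\Delta^{2g}$ and $\tau$ restricts to $\Delta$. The localisation formula [BGV, Ch. 7] gives a fixed nonzero multiple of $(p\,h_\beta/\Delta^{k})(\xi_\lambda)$.

Thus $u$ is a fixed nonzero multiple of the series in (4).

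*Step 3: computation near $t$.* By the equivariant Ehresmann theorem,
$$\varphi^{-1}(t\exp\mathbb D)\cong V\times\mathbb D\times\mathbb B ,$$
with $\mu$ corresponding to the projection onto the last two factors. Choose a connection form $A$ for the locally free action of $T$ on $V$, with curvature $\Omega$. Then $d_\xi A=\Omega-\xi$, and $c(q)$ is represented by $q(\Omega)$.

Define
$$\mathsf H(\xi,\xi')=\int_0^1\operatorname{Hess}Q\big(s\xi+(1-s)\xi'\big)\,ds,\qquad \omega^0=\langle\nabla Q(\Omega),y\rangle+\langle dy,\mathsf H(\xi,\Omega)A\rangle .$$
The identity $\mathsf H(\xi,\xi')(\xi-\xi')=\nabla Q(\xi)-\nabla Q(\xi')$ gives
$$d_\xi\omega^0=\langle\nabla Q(\xi),dy\rangle=d_\xi\omega_Q .$$
Also $\omega^0$ restricts to zero on $V$. Since $V\times\mathbb D\times\mathbb B$ retracts equivariantly onto $V$, we can write
$$\omega_Q=\omega^0+f+d_\xi\rho,\qquad p\beta=\kappa+d_\xi\rho' .$$
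Here $f$ and $\kappa$ are closed basic forms on $V$ representing $f_Q$ and $c(p)\beta$. Modulo $\delta$, each of $\omega_Q,\omega^0,f$ is an ordinary 2-form, and hence so is $d_\xi\rho$. Therefore $e^{-2\pi i\,d_\xi\rho}$ is well defined, and it differs from $1$ by an exact form.

By (5), over $t\exp\mathbb D$ we have
$$u=u\big[\tau\kappa\,e^{2\pi i(f+\omega^0)}\big].$$
Integration over $\mathbb B$ removes $\tau$. The part of $e^{2\pi i\langle dy,\mathsf HA\rangle}$ of top degree in $dy$ is a fixed nonzero multiple of
$$\det\mathsf H(\xi,\Omega)\;dy_1\cdots dy_r\,A_1\cdots A_r .$$
Write $\det\mathsf H(\xi,\Omega)=\sum_a m_a(\Omega)\zeta^a$. Up to a fixed nonzero constant, $u(t\exp y)$ equals
$$\sum_aD^a\int_M\kappa\,e^{2\pi if}\,m_a(\Omega)\,e^{2\pi i\langle\nabla Q(\Omega),y\rangle}.$$
The operator $D^a$ multiplies the integrand by $\nabla Q(\Omega)^a$. Finally,
$$\sum_am_a(\Omega)\nabla Q(\Omega)^a=\det\mathsf H(\Omega,\Omega)=J(\Omega).$$
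This gives the left side of (4). ∎

Taking $\delta=0$ and $\beta=1$ in (4) shows that **each $Z_p$ is a polynomial in $y$ near every generic point.**

## 4. Proofs of Theorems A and B

### Proof of Theorem B

By (2) we may assume that $K$ is simply connected. Write $I=I_t$ and $\mathfrak a=\mathfrak a_t$. Let
$$\mathfrak b=\{p:\ \theta_{j_1}\cdots\theta_{j_m}p\in\mathfrak a\text{ for all }m\ge0\text{ and all }j_1,\dots,j_m\}.$$
By the Leibniz rule, $\mathfrak b$ is an ideal. It is the largest ideal in $\mathfrak a$ stable under all the $\theta_j$. It is homogeneous, because $\theta_1$ is the Euler operator.

*The change of variables.* Define an automorphism $\Psi$ of $S[[\delta]]$ by $(\Psi p)(\xi)=p(\nabla Q(\xi))$. Then $p(\xi_\lambda)=(\Psi^{-1}p)(\lambda)$.

The automorphism $\Psi$ commutes with $W$ and is the identity modulo $\delta$. So $\log\Psi$ is a derivation whose $\delta$-coefficients are $W$-invariant polynomial vector fields, and
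$$\log\Psi=\sum_{j\ge2}\delta_j\theta_j+O(\delta^2).\tag{6}$$
By Solomon's theorem [So], every $W$-invariant polynomial vector field is an $S^W$-linear combination of the $\theta_j$. Hence $\Psi^{-1}=\exp(-\log\Psi)$ preserves $\mathfrak b[[\delta]]$.

The series $\Psi^{-1}\Delta$ is anti-invariant under $W$, so it is divisible by $\Delta$. The quotient is $1$ modulo $\delta$. Thus $v=(\Delta/\Psi^{-1}\Delta)^k$ is a unit in $S[[\delta]]$. The right side of (4) equals
$$C\,Z_q(t\exp y),\qquad\text{where } q=v\cdot\Psi^{-1}(h_\beta)\cdot\Psi^{-1}(p).\tag{7}$$

*Proof that $\mathfrak b\subset I$.* Let $p\in\mathfrak b$ be homogeneous, and apply (4) to $pJ^{-1}$. The corresponding $q$ in (7) lies in $\mathfrak b[[\delta]]\subset\mathfrak a[[\delta]]$. Setting $y=0$ gives
$$\int_Mc(p)\,\beta\,e^{2\pi if_Q}=0 .$$
Take $\beta$ homogeneous and extract the coefficient of $\delta_2^{m_2}\cdots\delta_r^{m_r}$. For degree reasons at most one power of $f_1$ contributes. Hence
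$$\int_Mc(p)\,\beta\,f_1^{m_1}\cdots f_r^{m_r}=0\qquad\text{for all }m_1,\dots,m_r\ge0 .$$
The same holds for every multiple of $p$ in $S$, since $\mathfrak b$ is a homogeneous ideal. By Lemma 2 and Poincaré duality, $c(p)=0$.

*Proof that $I\subset\mathfrak b$.* Let $p\in I$ and take $\beta=1$. The left side of (4) vanishes for all $y$. Since $v$ and $\Psi^{-1}h_1$ are units, (7) gives
$$\Psi^{-1}p\in\mathfrak a[[\delta]].\tag{8}$$

Let $\mathcal D_n$ be the span of the operators $q\,\theta_{j_1}\cdots\theta_{j_l}$ with $q\in S$ and $l\le n$. We prove $\mathcal D_nI\subset\mathfrak a$ by induction on $n$. The case $n=0$ follows from the constant term of (8).

By Solomon's theorem, $[\theta_i,\theta_j]\in\sum_lS\theta_l$. So the factors in a product of $n$ of the $\theta_j$ can be reordered modulo $\mathcal D_{n-1}$. The ideal $I$ is homogeneous, so $\theta_1I\subset I$, and products containing $\theta_1$ are covered by the induction hypothesis.

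Since $\mathfrak a$ is an ideal, it remains to treat $\theta_2^{m_2}\cdots\theta_r^{m_r}$ with $\sum m_j=n$. By (6), the coefficient of $\delta_2^{m_2}\cdots\delta_r^{m_r}$ in $\Psi^{-1}$ is
$$\frac{(-1)^n}{m_2!\cdots m_r!}\,\theta_2^{m_2}\cdots\theta_r^{m_r}\pmod{\mathcal D_{n-1}} .$$
Now (8) completes the induction. Hence $I=\mathfrak b$.

*Products of roots.* The polynomial $\theta_j\alpha$ changes sign under the reflection in $\alpha$, so it is divisible by $\alpha$. Thus any monomial $p=\prod\alpha^{k_\alpha}$ divides every $\theta_{j_1}\cdots\theta_{j_m}p$. For such $p$, membership in $\mathfrak b$ is therefore equivalent to membership in $\mathfrak a$. This is the last assertion of the theorem. ∎

### Proof of Theorem A

Let $p$ be homogeneous of degree at least $N$, and apply Lemma 1 to $p/\Delta^k$. It shows that $Z_p$ is generically equal to a constant $z(p)$, and that $z(p)=0$ if $\deg p>N$. Since $Z_p$ is continuous near every lift of every generic $t$, it equals $z(p)$ near all these points.

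Thus $\mathfrak a_t$ contains the ideal $S_{>N}$. That ideal is stable under the $\theta_j$, so Theorem B gives $S_{>N}\subset I_t$. This proves part 1.

By (3), $z(\Delta^k)\ne0$. So $\Delta^k\notin\mathfrak a_t$, and hence $c(\Delta)^k\ne0$.

For $p$ of degree $N$, put
$$\varepsilon(p)=z(p)/z(\Delta^k),$$
which does not depend on $t$. The polynomial $p-\varepsilon(p)\Delta^k$ lies in $\mathfrak a_t$. The operator $\theta_1$ multiplies it by $N$, and the other $\theta_j$ send it into $S_{>N}$. By Theorem B it lies in $I_t$. This proves parts 2 and 3. ∎

**Example: $SO(5)$.** Here $\Delta=\eta_1\eta_2(\eta_1^2-\eta_2^2)$. The ring vanishes from degree $8g-3$ on, compared with $8g$ in [GW2]. For $p$ of degree $8g-4$, write $p/\Delta^{k}=F(u)$ with $u=\eta_2/\eta_1$. Then
$$\varepsilon(p)=\frac13\sum_{a\in\{0,1,-1\}}\operatorname*{Res}_{u=a}\frac{F(u)\,du}{u-a}.$$
To check this, use partial fractions. For $F=1$ it is (3). For $F=u^m$ or $(u-a)^{-m}$ with $m>0$, the series over the complement of the polar line vanishes generically, by the proof of Lemma 1. Each of the other three root lines $u=b$ generically contributes $-F(b)$ to that series. So the series over $P_{\rm reg}$ is generically $\sum_bF(b)$, which equals the sum of residues above.

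## 5. Proof of Theorem C

Let $B=T_{\mathbb C}U$ be a Borel subgroup of $G$, and put $Y=\mu^{-1}(tU)\subset G^{2g}$. Since $t$ is regular, the map $u\mapsto utu^{-1}$ is an isomorphism $U\to tU$. Conjugation therefore gives a $T_{\mathbb C}$-equivariant isomorphism $U\times V_{\mathbb C}\cong Y$.

As a $T_{\mathbb C}$-variety, $U$ is a linear representation. Hence
$$CH^*_{T_{\mathbb C}}(Y)=CH^*_{T_{\mathbb C}}(V_{\mathbb C}),\qquad\dim Y=k(r+2\nu)+\nu .$$
Each stabiliser in $Y$ is contained in a stabiliser in $V_{\mathbb C}$. We refer to [EG] for equivariant Chow groups.

Call a variety a *cell* if it is isomorphic to $\mathbb G_m^a\times\mathbb A^b$ for some $a,b$.

**Lemma 4.** *$Y$ has a finite filtration by closed $T_{\mathbb C}$-stable subsets whose successive differences are cells of codimension at most $N$.*

*Proof.* Let $o$ be the base point of $G/B$. Two flags have relative position $w\in W$ if the pair lies in the $G$-orbit of $(o,wo)$. We first decompose
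$$Y'=\mu^{-1}(B)=\{(a,b):\mu(a,b)\,o=o\}.$$

*Chains of flags.* Given $a,b\in G$ and a flag $E_0$, the equations
$$b\,(E_3,E_2)=(E_0,E_1),\qquad a\,(E_2,E_1)=(E_3,E_4)\tag{9}$$
determine $E_1,\dots,E_4$ uniquely, and they give $E_4=[a,b]E_0$. The successive relative positions of $E_0,\dots,E_4$ have the form $v,w,v^{-1},w^{-1}$.

Start at $o$ and apply this to $(a_g,b_g),\dots,(a_1,b_1)$ in turn. A point of $Y'$ is then the same as a closed chain of flags of length $4g$ based at $o$, together with elements $a_i,b_i$ satisfying (9) in each block.

Fix the relative positions $v_i,w_i$. By the Bruhat decomposition, each consecutive pair in the chain can be written as $x(o,wo)$, with $x\in G$ depending algebraically on the chain. The elements carrying one pair in position $w$ to another are therefore parametrised, algebraically in the chain, by
$$B\cap wBw^{-1}\cong\mathbb G_m^r\times\mathbb A^{\nu-\ell(w)} .$$
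Put $l=\sum_i(\ell(v_i)+\ell(w_i))$. The corresponding piece of $Y'$ is the product of the variety of closed chains with a cell of dimension $2g(r+\nu)-l$.

*Decomposing the chains.* Choose reduced words for the relative positions. Each chain then refines uniquely to a chain of $2l$ steps whose relative positions are simple reflections. Stratify by the Schubert cells containing the flags of the refined chain.

A flag in the Schubert cell of $v$ is uniquely of the form $u\dot v\,o$ with $u\in U\cap vU^-v^{-1}$. The flags in simple position $s$ from it are $u\dot v\,x_s(z)\dot s\,o$ for $z\in\mathbb C$, where $x_s$ is the root subgroup. There are two cases.

- If $vs>v$, all of them lie in the Schubert cell of $vs$.
- If $vs<v$, the flag with $z=0$ lies in the cell of $vs$, and those with $z\ne0$ lie in the cell of $v$.

So a step up contributes a factor $\mathbb A^1$, a step down contributes a point, and a stationary step contributes $\mathbb G_m$. A closed chain has as many steps up as down. Each stratum is therefore $\mathbb G_m^{p}\times\mathbb A^{q}$ with $p+2q=2l$, and its dimension is at least $l$.

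Consequently $Y'$ is a union of cells of dimension at least $2g(r+\nu)$. They are defined by relative positions, so they are $T_{\mathbb C}$-stable. Ordering the relative positions lexicographically, compatibly with the Bruhat order, gives a filtration by closed subsets.

*Passing to $Y$.* The variety $Y$ is the fibre over $t$ of the morphism $Y'\to B/U=T_{\mathbb C}$. Every unit on a cell is a constant times a monomial. So on each cell this morphism is a translate of a homomorphism from the torus factor.

Its fibre is thus empty or a finite disjoint union of cells of dimension at least $2g(r+\nu)-r$. These are stable under the connected group $T_{\mathbb C}$. Their codimension in $Y$ is at most
$$k(r+2\nu)+\nu-2g(r+\nu)+r=k\nu=N.\qquad∎$$

**Lemma 5.** *For each cell $C$ in Lemma 4, the group $CH^*_{T_{\mathbb C}}(C)\otimes\mathbb Z[1/e]$ is spanned by the fundamental class.*

*Proof.* The ordinary Chow group is the quotient of the equivariant one by the action of the characters [Br, §2.3]. Since $CH^*(C)=\mathbb Z$, the ring $CH^*_{T_{\mathbb C}}(C)$ is generated by first Chern classes of characters.

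The coordinates of the factor $\mathbb G_m^a$ are units, so they are eigenfunctions for $T_{\mathbb C}$. Let $\psi_1,\dots,\psi_a$ be their characters. Then $c_1(\psi_i)=0$ on $C$, because the corresponding equivariant line bundles are trivial.

Let $F=\bigcap_i\ker\psi_i$. An element of prime order $\ell$ in $F$ preserves each fibre $\mathbb A^b$. It has a fixed point there, since the Euler characteristic $1$ is not divisible by $\ell$. Hence $\ell\mid e$.

A torus action has only finitely many different stabilisers, so $e$ is finite. It follows that $F$ is finite, of order invertible in $\mathbb Z[1/e]$. The $\psi_i$ span a sublattice of index $|F|$ in the character lattice. So every character has zero Chern class on $C$ once $e$ is inverted. ∎

By Lemma 5 and the localisation sequence, $CH^*_{T_{\mathbb C}}(Y)\otimes\mathbb Z[1/e]$ is spanned by the closures of the cells. By Lemma 4 it vanishes in codimension greater than $N$.

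The cycle class map, followed by restriction to $V$, preserves Chern classes. This gives the vanishing in $H_T^*(V;\mathbb Z[1/e])$. Together with Theorem A, it also shows that $\Delta^k$ is nonzero in the rational Chow group of codimension $N$.

Now let $K=SO(2n+1)$. An element of $T_{\mathbb C}$ of odd prime order has no eigenvalue $-1$. Its centraliser is therefore $\prod_i GL_{n_i}\times SO_{2m+1}$ with $m<n$, which is the centraliser of a nontrivial subtorus. By genericity, such an element fixes no point of $V_{\mathbb C}$. So $e\mid2$.

Conversely, choose $a_1\in T$ with $a_1^2=t$, and $b_1\in N(T)$ acting on $T$ by inversion. Set all the other $a_i,b_i$ equal to $1$. This is a point of $V$ fixed by $T[2]\cong(\mathbb Z/2)^n$. Every power of $c_1(L_{\eta_1})$ restricts nontrivially to $H^*(BT[2];\mathbb Z)$. So $e=2$, and the vanishing fails over $\mathbb Z$. ∎

## 6. Several punctures

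Let $t_1,\dots,t_s\in T$ each have centraliser $T$. Assume that no element $t_1^{-1}w_2(t_2)\cdots w_s(t_s)$, with $w_j\in W$, lies in any of the groups $[L,L]$ of Section 1. Let $\mathcal C_j\cong K/T$ be the conjugacy class of $t_j$.

Replace $\mu$ by the map
$$K^{2g}\times\mathcal C_2\times\dots\times\mathcal C_s\to K,\qquad (a,b,z)\mapsto\prod_i[a_i,b_i]\;z_2\cdots z_s ,$$
and put $V=\mu^{-1}(t_1)$ and $M=V/T$. As in Section 2, stabilisers are finite and $t_1$ is a regular value. Each puncture gives line bundles $L_{j,\lambda}$ on $M$. For $SU(3)$, a vanishing theorem for their Chern classes is in [Ga].

**Theorem D.** *The ring generated by all the $c_1(L_{j,\lambda})$ in $H^*(M;\mathbb Q)$ has top degree exactly $(2g-2+s)\nu$. The groups $CH^m_{T_{\mathbb C}}(V_{\mathbb C})\otimes\mathbb Q$ vanish above this degree.*

*Proof. Vanishing.* We extend Lemma 4. An element $z=xt_jx^{-1}$ of the complex conjugacy class determines the flag $E_1=xo$. The elements of the class with this flag form the set $x\,t_jU\,x^{-1}$.

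For each $j\ge2$, insert into the chain the block $E_0,E_1,E_2$ with $E_2=z_jE_0$. Its relative positions have the form $w^{-1},w$. Given such a block, the admissible $z_j$ are the elements that carry $(E_1,E_0)$ to $(E_1,E_2)$ and have image $t_j$ in the torus quotient of the stabiliser of $E_1$. They are parametrised, algebraically in the chain, by $\mathbb A^{\nu-\ell(w)}$.

The block increases $l$ by $\ell(w)$. So each extra puncture raises the lower bound for the dimension of a cell by $\nu$, and raises $\dim Y$ by $2\nu$. All cells therefore have codimension at most $N+(s-1)\nu$. Lemma 5 and the localisation sequence apply unchanged.

*Non-vanishing.* By lifting the $t_j$ we may assume that $K$ is simply connected. The domain of $\mu$ is a quasi-Hamiltonian fusion product [AMM]. Run the proof of Proposition 3 with $\delta=0$ and $p=\Delta^k$, taking for $\beta$ the equivariant Euler form of $\prod_{j\ge2}\mathcal C_j$.

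Only the fixed set in Step 2 changes. It now consists of copies of $T^{2g}$ indexed by $(w_j)\in W^{s-1}$, on which $\varphi=\prod_j w_j(t_j)$. On each copy, $\beta$ cancels the extra factor in the normal Euler class. The right side of (4) becomes a nonzero multiple of
$$\sum_{(w_j)\in W^{s-1}}\ \sum_{\lambda\in P_{\rm reg}}e_\lambda\Big(t_1\exp(y)\prod_{j\ge2}w_j(t_j)^{-1}\Big).$$
By (3), for almost all $y$ this equals $|W|^{s-1}(-1)^r\prod_j(d_j-1)\neq0$. Hence $c(\Delta)^k\beta\ne0$. In other words,
$$\prod_{\alpha\in\Phi_+}\Big(c_1(L_{1,\alpha})^{2g-1}\prod_{j\ge2}c_1(L_{j,\alpha})\Big)\ne0 ,$$
and this product has degree $(2g-2+s)\nu$. ∎
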